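\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cg}{\mathcal{C}_g}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{On permutation trinomials with arbitrary Niho exponents in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $i<j$ be nonzero integers. For every even $q$ above an explicit bound in $i$ and $j$, we find all $\alpha,\beta\in\F_{q^2}^*$ such that $x+\alpha x^{i(q-1)+1}+\beta x^{j(q-1)+1}$ permutes $\F_{q^2}$. The case $(i,j)=(-1,2)$ is a theorem of Bartoli. We also classify the permutation trinomials $x^r(1+ax^{s(q-1)}+bx^{t(q-1)})$ for large even $q$, outside an explicit finite set of exponent types.
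\end{abstract}

\section{Introduction}

Throughout, $q=2^m$, $\bar c=c^q$, $\mu_{q+1}$ is the group of $(q+1)$-th roots of unity, and $\Tr$ is the absolute trace of $\F_q$. A \emph{permutation polynomial} (PP) of a finite field is a polynomial that maps the field bijectively onto itself. PPs with few terms are of special interest, and many papers deal with the trinomials
\begin{equation}\label{niho}
f_{\alpha,\beta}(x)=x+\alpha x^{i(q-1)+1}+\beta x^{j(q-1)+1},\qquad \alpha,\beta\in\F_{q^2}^*,
\end{equation}
whose exponents are read modulo $q^2-1$. For $(i,j)=(-1,2)$, Tu, Zeng, Li, and Helleseth \cite{TZLH} gave sufficient conditions for $f_{\alpha,\beta}$ to be a PP of $\F_{q^2}$, and Bartoli \cite{Bar} proved their necessity; see also \cite{Hou19}. The pair $(1,2)$ was settled by Hou \cite{Hou15}. In this paper we treat all pairs $(i,j)$.

Up to a constant factor, \eqref{niho} is a member of the class
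\begin{equation}\label{general}
f(x)=x^rB(x^{q-1}),\qquad B(x)=1+ax^s+bx^t,\qquad 0<s<t,\quad a,b\in\F_{q^2}^*.
\end{equation}
We say that $f$ has \emph{type} $(n,s,t)$ if $r\equiv n+t\pmod{q+1}$. For a polynomial $H=\sum c_kx^k$ of degree $h$ put $H^*=\sum\bar c_kx^{h-k}$. By \cite{PL,Z09,Z13}, $f$ is a PP of $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$, $B$ has no root in $\mu_{q+1}$, and
$$g(x)=x^n\,\frac{B^*(x)}{B(x)}$$
permutes $\mu_{q+1}$. If $k$ divides $n,s,t$, then $g(x)=g_0(x^k)$, and $g$ permutes $\mu_{q+1}$ exactly when $g_0$ does and $\gcd(k,q+1)=1$. So we always assume $\gcd(n,s,t)=1$.

Two infinite families of types are understood. In the first one $B^*/B$ is constant, that is, $t=2s$ and $b=a^{1-q}$. Then $g$ is a monomial; this construction is due to Zieve \cite{Z13}. The second one is covered by the following theorem, which contains the results quoted above for $(-1,2)$ and $(1,2)$.

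\begin{theorem}[Ding and Zieve {\cite[Theorem 1.1]{DZ}}]\label{thDZ}
Let $Q=2^l$, $l\ge1$, $r\equiv Q+1\pmod{q+1}$, and $A=a_3x^{Q+1}+a_2x^Q+a_1x+a_0\in\F_{q^2}[x]$. Put $\eta=\sum a_k\bar a_k$ and let $h$ be the largest power of $2$ dividing $\gcd(m,l)$. Then $x^rA(x^{q-1})$ is a PP of $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$ and
\begin{equation}\label{condDZ}
\begin{gathered}
\eta\neq0,\qquad (a_3\bar a_2+a_1\bar a_0)^Q=\eta^{Q-1}(a_3\bar a_1+a_2\bar a_0),\\
\Tr_{\F_q/\F_{2^h}}\Big(\frac{a_1\bar a_1+a_2\bar a_2}{\eta}\Big)=\frac{\lcm(m,l)}{h}.
\end{gathered}
\end{equation}
\end{theorem}

This theorem decides the types $(0,1,Q+1)$, $(0,Q,Q+1)$, $(1,1,Q)$, with $A=B$, and $(-1,Q-1,Q)$, with $A=xB$. We call them the \emph{DZ types}. The other characterizations we know of concern individual types of small degree. For binomials, nonexistence results for large $q$ were obtained by Hou and Pallozzi Lavorante \cite{HPL} under restrictions on the exponents, and the family $x^r(x^{2(q-1)}+a)$ was classified by Tang and Fan \cite{TFbin}.

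Our first result is a complete classification of the trinomials \eqref{niho} for large $q$.

\begin{theorem}\label{thA}
Let $i<j$ be nonzero integers and let $q\ge4\max(|2i-1|,|2j-1|)^4$. Then $f_{\alpha,\beta}$ is a PP of $\F_{q^2}$ if and only if one of the following holds.
\begin{enumerate}
\item $1+\alpha x^i+\beta x^j$ has no zero in $\mu_{q+1}$ and equals $cx^k(\bar\gamma x^{-s}+1+\gamma x^s)$ for some $c,\gamma\in\F_{q^2}^*$ and integers $k,s$ with $\gcd(2k-1,q+1)=1$.
\item $(i,j)\in\{(-1,1),(-1,2),(1,2)\}$ and $A=x(1+\alpha x^i+\beta x^j)$ satisfies \eqref{condDZ} with $Q=2$.
\item $(i,j)=(-2,2)$, $\beta(\alpha^{q+1}+\beta^{q+1})=\alpha^q$, and $\Tr(\alpha\beta)=1$.
\item $(i,j)=(-3,3)$, $\alpha^{q+1}\in\F_4\setminus\F_2$, $\alpha^{q+2}\beta=1$, and $4\mid m$.
\item $(i,j)=(-1,3)$, $\alpha^{q+1}=\alpha^3\beta=1$, and $2\mid m$.
\item $(i,j)=(-2,4)$, $\alpha^{q+1}=\alpha^2\beta=1$, and $3\nmid m$.
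\end{enumerate}
Each condition is sufficient for every $q=2^m$.
\end{theorem}

The sufficiency of 5 and 6 reduces to the case $\alpha=\beta=1$, which is known \cite{LH,LQLF}. We have not found the trinomials in 3 and 4 in the literature, although the associated rational functions are of known kinds \cite{GMS,TF5}. The second result allows arbitrary $r$.

\begin{theorem}\label{thB}
Let $f$ be as in \eqref{general}, of type $(n,s,t)$ with $\gcd(n,s,t)=1$, and let $q\ge4(|n|+t)^4$. Suppose that $|n|\ge2$ or $t>128$. Then $f$ is a PP of $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$ and one of the following holds.
\begin{enumerate}
\item $t=2s$, $b=a^{1-q}$, $\gcd(n,q+1)=1$, and $B$ has no root in $\mu_{q+1}$.
\item $(n,s,t)$ is a DZ type and \eqref{condDZ} holds.
\end{enumerate}
\end{theorem}

The finitely many types with $|n|\le1$ and $t\le128$ contain further PPs, as Theorem \ref{thA} shows. We do not classify them for general $r$.

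As in \cite{Bar}, we study the components of the curve $\Cg:(g(x)-g(y))/(x-y)=0$. Its degree is now unbounded, so its possible factorizations cannot be listed. Like \cite{DZ}, we use the ramification of $g$ instead. We combine it with the distinguishing numbers that Babai \cite{Bab} introduced for permutation groups. No computer calculation is needed.

Section \ref{sec:tools} relates the components of $\Cg$ to ramification. In Section \ref{sec:curve} we find necessary conditions for $\Cg$ to have no rational component. The two theorems are proved in Section \ref{sec:proof}.

\section{Components and ramification}\label{sec:tools}

In Sections \ref{sec:tools} and \ref{sec:curve} we assume that $B^*/B$ is not constant and that $B$ has no root in $\mu_{q+1}$. Put $\K=\overline{\F}_q$, $N=\deg g$, $d=\gcd(s,t)$, and $B(x)=B_0(x^d)$. The map $\Phi(x)=x^{-q}$ commutes with $g$. It is the Frobenius map of an $\F_q$-form of the projective line whose set of rational points is $\mu_{q+1}$.

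A multiple root of a polynomial is a common root of its even and odd parts. Hence a trinomial with nonzero constant term is squarefree unless all its exponents are even.

\begin{lemma}\label{lem:gcd}
Let $\nu=\deg\gcd(B_0,B_0^*)$, so that $N=|n|+t-\nu d$. Then $\nu\le2$, and $\nu\ne1$ if $d\le2$. Moreover, $g\notin\K(x^e)$ for every $e>1$. In particular $g$ is separable.
\end{lemma}

\begin{proof}
A common root $x$ of $B_0$ and $B_0^*$ is determined by $(u,v)=(x^{s/d},x^{t/d})$. This point lies on the line $1+au+bv=0$ and on the irreducible conic $uv+\bar av+\bar bu=0$, so $\nu\le2$. The common roots are permuted by $\Phi$. A single one would lie in $\mu_{q+1}$, and for $d\le2$ it would give a root of $B$ there.

Suppose $g\in\K(x^e)$ with $e$ prime. Then $e\mid n$, so $e\nmid d$. Write $B_0=UV$ with $U=\gcd(B_0,B_0^*)$. The denominator of $B^*/B$ is $V(x^d)$, so $V\in\K[x^e]$. Since $V$ is squarefree and not constant, $e\ge3>\deg U$. Thus the number of terms of $B_0$ is the product of those of $U$ and $V$. Hence $U$ is constant and $B_0\in\K[x^e]$, which is false.
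\end{proof}

View $\Cg$ in $\mathbb{P}^1\times\mathbb{P}^1$. The function $g$ is \emph{exceptional} if $\Phi$, acting on both coordinates, fixes no irreducible component of $\Cg$ over $\K$. We use the following standard facts; see \cite{Coh,GTZ} and \cite[Lemma 1.6]{DZlow}.

\begin{theorem}\label{thExc}
If $g$ is exceptional, then it permutes $\mu_{q+1}$. The converse holds if $q\ge4N^4$.
\end{theorem}

Assume $N\ge2$. Let $\Omega$ be the set of the $N$ roots of $g(x)=\mathbf t$, with $\mathbf t$ transcendental, and let $G$ be their Galois group over $\K(\mathbf t)$. The arithmetic monodromy group for the above $\F_q$-form is $\langle G,\varphi\rangle$, where $\varphi$ is a lift of Frobenius and normalizes $G$. By a \emph{block} we mean a block of imprimitivity of $\langle G,\varphi\rangle$. A block of size $k$ gives a decomposition $g=g_1\circ g_2$ with $\deg g_2=k$ and $g_2$ commuting with $\Phi$.

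Call the $G$-orbits on ordered pairs of distinct elements of $\Omega$ \emph{colours}. They correspond to the components of $\Cg$. The \emph{valency} of a colour is the number $k$ of its pairs with a given first entry; the corresponding component has bidegree $(k,k)$. If $g$ is exceptional, then $\varphi$ fixes no colour, so all valencies are at most $(N-1)/2$.

For $\omega\ne\omega'$, we say that $z\in\Omega$ \emph{separates} $\omega$ and $\omega'$ if $z\in\{\omega,\omega'\}$ or if $(z,\omega)$ and $(z,\omega')$ have different colours. The number $D(\omega,\omega')$ of such $z$ is Babai's distinguishing number. It is invariant under $\langle G,\varphi\rangle$.

For $p\in\mathbb{P}^1(\K)$, let $e_p$ and $\delta_p$ be the ramification index and the different exponent of $g$ at $p$. Thus $\delta_p=e_p-1$ if $e_p$ is odd, and $\delta_p\ge e_p$ otherwise. Fix an inertia group $I\le G$ over $T\in\mathbb{P}^1(\K)$. Its orbits $S_p\subseteq\Omega$ correspond to the points $p\in g^{-1}(T)$, and $|S_p|=e_p$. We use the following terms.
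\begin{itemize}
\item For a ramified point $p$, $\lambda(p)$ is the largest value of $D$ on pairs from $S_p$. The point $p$ is \emph{heavy} if $\lambda(p)\ge(N+3)/2$.
\item Points $p,p'$ over $T$ are \emph{linked} if $I$ is not transitive on $S_p\times S_{p'}$. A ramified point is \emph{isolated} if it is linked to no other point.
\end{itemize}
Points with coprime indices are not linked. If $p'$ is not linked to $p$, then no element of $S_{p'}$ separates two elements of $S_p$. Therefore
$$\lambda(p)\le\sum_{p'\text{ linked to }p}e_{p'}\le\rho(T),$$
where $\rho(T)$ is the sum of the indices of the ramified points over $T$.

\begin{lemma}\label{lem:heavy}
Let $g$ be exceptional.
\begin{enumerate}
\item The average of $D$ is at least $(N+3)/2$, and there is a heavy point.
\item No point of index $2$ is isolated.
\item If $p$ is isolated, then $S_p$ contains a block of size at least $3$. If $p$ is also heavy, then $e_p=N$.
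\item $S_0$ contains no block of size greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $k_1,k_2,\dots$ be the valencies. Counting triples gives
$$\sum_{\omega\ne\omega'}\big(N-D(\omega,\omega')\big)=N\sum_hk_h(k_h-1)\le N(N-1)\frac{N-3}2,$$
which is the first claim. Every component of $\Cg$ meets the diagonal. A branch centred at $(p,p)$ yields a pair from $S_p$ of the corresponding colour. So some $\lambda(p)$ is at least the average of $D$.

2. We show that $D\ge3$ always. Suppose $D(\omega,\omega')=2$. Each colour occurs equally often among the pairs $(z,\omega)$ and among the pairs $(z,\omega')$, so the colour of $(\omega,\omega')$ is symmetric. Its image under $\varphi$ is another symmetric colour, and contains a pair $(\omega,\omega'')$ with $D=2$. Then $(\omega'',\omega)$ and $(\omega'',\omega')$ have the same colour, and so do $(\omega',\omega)$ and $(\omega',\omega'')$. By symmetry the two colours coincide, a contradiction.

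3. We use a standard argument from the modular decomposition of graphs. Call $\Sigma\subseteq\Omega$ a module if no element outside $\Sigma$ separates two elements of $\Sigma$. Then $S_p$ is a module. Take a minimal module $\Sigma\subseteq S_p$ with more than one element. Since $D\ge3$, we have $|\Sigma|\ge3$. Suppose that a translate $\Sigma'\ne\Sigma$ under $\langle G,\varphi\rangle$ meets $\Sigma$. Clearly $\Sigma\cap\Sigma'$ is a module. So is $\Sigma\setminus\Sigma'$: if $z\in\Sigma\cap\Sigma'$, $z'\in\Sigma'\setminus\Sigma$, and $\omega\in\Sigma\setminus\Sigma'$, then $(z,\omega)$ has the colour of $(z',\omega)$, which does not depend on $\omega$. One of these two modules contradicts minimality, so $\Sigma$ is a block. If there is a $z\notin S_p$, then all pairs in $\{z\}\times S_p$ have one colour, whence $\lambda(p)\le e_p\le(N-1)/2$.

4. For such a block, $g_2$ is totally ramified at $0$, hence also at $\Phi(0)=\infty$. Then $g\in\K(x^{\deg g_2})$, against Lemma \ref{lem:gcd}.
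\end{proof}

\begin{lemma}\label{lem:two}
Let $g$ be exceptional and $N$ odd. Suppose that a fibre has exactly two ramified points $p,p'$, both of index $e\ge N/4$. If $p=0$ or $\gcd(e,N)=1$, then every ramified point of $g$ is heavy and $N-2e\le9$.
\end{lemma}

\begin{proof}
The set $\Omega_0$ of fixed points of $I$ has $N-2e\ge1$ elements. Join two elements of $\Omega$ when their colour has valency less than $e$. The connected components of this graph are blocks. No edge leaves $\Omega_0$, so $S_p\cup S_{p'}$ is a union of components. A block inside this union that meets both $I$-orbits meets them in equally many elements. This is impossible, because its size divides $N$. Hence $S_p$ contains a component, whose size divides $\gcd(e,N)$. By hypothesis and Lemma \ref{lem:heavy}(4), that size is $1$.

Thus all valencies are at least $e$, and there are at most three colours. As $\varphi$ fixes none of them, it permutes them transitively. So $D$ is constant, and $D\ge(N+3)/2$. If $|\Omega_0|>9$, two elements of $\Omega_0$ have the same colour towards $S_p$ and the same colour towards $S_{p'}$. For them $D\le|\Omega_0|\le N/2$, a contradiction.
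\end{proof}

The next two lemmas are local, and $p,T$ are finite. Call $p$ \emph{elementary} if $e_p=M\ge2$ is a power of $2$ and $I$ is $2$-transitive on $S_p$. Every point of index $2$ is elementary. For such a point write $g+T=c_2X^2+\cdots$ and $dg/dX=c'X^{\delta_p}+\cdots$ in a local parameter $X$, and put
$$\iota(p)=c'^{\,2}/c_2^{\,\delta_p+1}.$$
This is independent of $X$, being the value at $p$ of $(X\,dg/dX)^2/(g+T)^{\delta_p+1}$.

Let $v$ be the valuation belonging to $I$, normalized by $v(\omega+p)=1$ for $\omega\in S_p$. The sum of $v(\omega+\omega')$, as $\omega'$ runs over an orbit of the stabilizer $I_\omega$ on $S_p\setminus\{\omega\}$, is an integer. In particular, if $e_p=M$ and some $v(\omega+\omega')$ has denominator $M-1$, then $p$ is elementary.

\begin{lemma}\label{lem:elem}
Let $M\ge2$ be a power of $2$.
\begin{enumerate}
\item If $e_p=\delta_p=M$, then $p$ is elementary.
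\item Let $p$ be elementary and linked to $p'$, with $e_p=e_{p'}=M$. Then $p'$ is elementary, and at most two elements of $S_{p'}$ separate a given pair from $S_p$. If $M=2$, then $\delta_p=\delta_{p'}$ and $\iota(p)=\iota(p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\delta_p=\sum_{\omega'\in S_p\setminus\{\omega\}}v(\omega+\omega')$. Each term exceeds $1$, because the residue of $(\omega'+p)/(\omega+p)$ is an $M$-th root of unity. So $I_\omega$ has at most $\delta_p-(M-1)=1$ orbit on $S_p\setminus\{\omega\}$.

2. Write $I=I_1\rtimes I_2$ with $I_1$ a $2$-group and $|I_2|$ odd. By Hall's theorem, $I_2$ fixes some $\omega\in S_p$ and some $z\in S_{p'}$. The group induced by $I$ on $S_p$ is primitive, so the image of $I_1$ is regular and the image of $I_2$ is the stabilizer of $\omega$, a maximal subgroup. Now $I_z\supseteq I_2$ is not transitive on $S_p$. Hence it fixes $\omega$, and $I_z=I_\omega$. Thus $S_p$ and $S_{p'}$ are isomorphic $I$-sets and the two local extensions are isomorphic. By $2$-transitivity, only the two elements corresponding to the given pair can separate it.
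\end{proof}

For $n\in\{0,1\}$ put $F_T=x^nB^*+TB$ and $W=F_0'B+F_0B'$, so that
$$g+T=F_T/B,\qquad g'=W/B^2.$$

\begin{lemma}\label{lem:series}
Let $\ell$ be even and $M$ the largest power of $2$ dividing $\ell$. Put $w=x^\ell$ and $u=x^h$, where $\gcd(h,\ell)=1$. For $c\in\K^*$ let $\Gamma_c$ be the set of the $\ell/M$ roots of $x^\ell=c$. In 1 and 2 assume that, after multiplying $F_T$ and $B$ by a common power of $x$,
$$F_T\equiv(w+c)J(u)\pmod{(w+c)^2},\qquad B\equiv R(u)\pmod{w+c},$$
where $J$ and $R\ne0$ have degree at most $\kappa$. Put $\psi=J(u)/R(u)$.
\begin{enumerate}
\item Let $\kappa=1$ and $J\ne0$. If $\psi$ is constant, all points of $\Gamma_c$ have index $M$. Otherwise at most one has index $M+1$, at most one has index $M-1$, and the others satisfy $B(p)\ne0$ and $e_p=\delta_p=M$.
\item If $M=2$, then $\iota$ takes each value at most $4\kappa$ times on the points of $\Gamma_c$ with $B(p)\ne0$ and $e_p=\delta_p=2$.
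\item Suppose that $1/(g+T)=\xi(x)+\vartheta(w)$, where $\vartheta$ has a simple pole at $c$ with residue $\gamma$. Let $p\in\Gamma_c$, with $\xi$ regular at $p$ and $\xi'(p)\ne0$. Then $p$ is elementary of index $M$. If $M=2$, then $\delta_p=4$ and $\iota(p)=(\gamma/c)(p\,\xi'(p))^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u$ is injective on $\Gamma_c$ and unramified there. In 1 we get $e_p=M+\ord_p\psi$. Where $B(p)\ne0$ we have $g+T=(w+c)\big(\psi+O((x+p)^M)\big)$, which gives the rest of 1.

At a point as in 2, this expansion gives $\psi(p)\psi'(p)\ne0$ and $\iota(p)=(p\,\psi'(p))^2/(c\,\psi(p)^3)$. This is the value of $u^2(J'R+JR')^2/(cJ^3R)$, a function of $u$ of degree at most $4\kappa$. It is not constant, since $\psi$ is not a square.

In 3, $1/\vartheta(x^\ell)$ is the $M$-th power of a local parameter at $p$. So for $\omega\ne\omega'$ in $S_p$ and $v_0=v(\omega+\omega')$,
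\begin{equation}\label{slope}
M(v_0-2)=v\big(\xi(\omega)+\xi(\omega')\big).
\end{equation}
The right side is $v_0$. Hence $v_0=2M/(M-1)$ and $p$ is elementary. The formulas for $M=2$ follow from $g'=(g+T)^2\xi'$.
\end{proof}

\section{Investigation of the curve $\Cg$}\label{sec:curve}

Two operations preserve exceptionality. A \emph{rotation} replaces $B(x)$ by $B(\zeta x)$ with $\zeta\in\mu_{q+1}$. The \emph{reversal} replaces $(n,B)$ by $(-n,B^*/\bar b)$, and the type by $(-n,t-s,t)$. So we may assume $n\ge0$.

\begin{proposition}\label{prop:main}
Suppose that $g$ is exceptional, $n\ge0$, and $(n,s,t)$ is not a DZ type. Then $n\le1$ and $t\le128$. If $n=0$, then $|t-2s|\ne1$. If $n=1$ and $t\in\{2s,2s-2\}$, then up to a rotation $B$ is one of the following.
\begin{enumerate}
\item[(a)] $1+(c+c^3)x^2+c^2x^4$, with $c\in\F_q\setminus\{0,1\}$.
\item[(b)] $1+\varepsilon x^3+\varepsilon x^6$, with $\varepsilon\in\F_q$ and $\varepsilon^2+\varepsilon+1=0$.
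\item[(c)] $1+ax^3+x^4$, with $a\in\F_q^*$.
\item[(d)] $1+x^4+x^6$.
\end{enumerate}
\end{proposition}

The proof occupies the next five subsections. Note that $N\ge2$, because $N=1$ forces $n=0$ and $t=3$, a DZ type.

\subsection{Case $n\ge2$}\label{sub:n2}

The point $0$ is a zero of $g$ of order $n$. The order of every other zero is the largest power of $2$ dividing $d$, which is coprime to $n$. So $0$ is isolated, and parts 3 and 4 of Lemma \ref{lem:heavy} contradict each other.

\subsection{Case $n=1$, $s$ and $t$ even}

Let $M$ be the largest power of $2$ dividing $d$. Then $B=C^M$ with $C=1+a_1x^{s_1}+b_1x^{t_1}$ squarefree. Write $C^*=UZ$, where $U=\gcd(C,C^*)$ and $Z$ are monic, and let $k=\deg Z\ge1$. Up to a constant, $g=x(Z/Z^*)^M$. Hence $N=Mk+1$ and $g'=g/x$. The ramified points are the roots of $Z$ and their images under $\Phi$, and all have $e_p=\delta_p=M$.

Some root of $Z$ is therefore heavy, while $\lambda\le2k$ by Lemma \ref{lem:elem}. It follows that $M=2$ and that $\iota$ is constant on a set $\Lambda$ of at least $k/2+1$ roots of $Z$. Let the subscripts $o$ and $e$ denote odd and even parts. At a root of $Z$,
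\begin{equation}\label{iota}
\iota(p)=\frac{C(p)^2}{p\,C^*_o(p)^2}.
\end{equation}
So $\iota(\zeta p)=\iota(p)/\zeta$ whenever $\zeta^{d/2}=1$, and $|\Lambda|\le2k/d$. Hence $d=2$ and $k\in\{t_1,t_1-2\}$.

For $p\in\Lambda$ put $u=p^{s_1}$. From $C^*(p)=0$ we get
$$p^{t_1}=\frac{\bar b_1u}{u+\bar a_1},\qquad C(p)=\frac{Y(u)}{u+\bar a_1},\qquad Y(u)=(1+a_1u)(u+\bar a_1)+b_1\bar b_1u.$$
The quadratic $Y$ vanishes neither at $0$ nor at $\bar a_1$. Also, $C^*_o(p)=C^*_e(p)$ is the value of a single term of $C^*$. Thus \eqref{iota} gives
\begin{equation}\label{pu}
p=\gamma\,Y(u)^2/Y_1(u)^2\qquad(p\in\Lambda),
\end{equation}
for a fixed $\gamma\ne0$ and a fixed $Y_1\in\{1,u,u+\bar a_1\}$. In particular $u$ determines $p\in\Lambda$.

By Minkowski's theorem there are integers with $h_0=s_1h_1+t_1h_2$, $(h_0,h_1)\ne(0,0)$, and $4|h_0|+2|h_1|\le4\sqrt{t_1}$. As $|h_0|<t_1$, we have $|h_2|\le|h_1|$. Substitute \eqref{pu} in the left side of $p^{h_0}=u^{h_1}(\bar b_1u/(u+\bar a_1))^{h_2}$. The result is an equation for $u$ of degree at most $4|h_0|+|h_1|+|h_2|\le4\sqrt{t_1}$. It is nontrivial: look at a root of $Y$ if $h_0\ne0$, and at $\bar a_1$ or $0$ otherwise. Therefore $t_1/2\le|\Lambda|\le4\sqrt{t_1}$, that is, $t\le128$.

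It remains to treat $t\in\{2s,2s-2\}$. If $t=2s$, then $t_1=k=2$ and $\Lambda$ contains both roots of $Z$. If $t=2s-2$, then $t_1=2s_1-1$, so $k$ is odd and $p=u(u+\bar a_1)/\bar b_1$. With \eqref{pu}, this shows that $\iota$ takes each value at most four times on the roots of $Z$. Hence $k\in\{3,5\}$. For $k=5$ the root outside $\Lambda$ would be isolated of index $2$. So $k=3$, $t_1\in\{3,5\}$, and again $\Lambda$ contains all roots of $Z$.

By \eqref{iota}, there is then a $\gamma'\ne0$ such that $Z^{*2}+\gamma'xZ_oZ_e$ vanishes at all roots of $Z$. This polynomial is a square of degree at most $2k$ with constant term $1$, so it equals $(Z/Z(0))^2$. Thus
\begin{equation}\label{identity}
\gamma''\,xZ_oZ_e=\big(Z+Z(0)Z^*\big)^2,\qquad\gamma''\ne0.
\end{equation}
\begin{itemize}
\item $t_1=2$. Rotate so that $c=b_1\in\F_q$. Then \eqref{identity} gives $c\ne1$ and $\bar a+c^2a=c(1+c^4)$. Adding the conjugate equation gives $a\in\F_q$, so $a=c+c^3$. This is (a).
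\item $t_1=3$. Rotate so that $a_1\in\F_q$. Then $x^4+a_1x^2$ is proportional to $(1+b\bar b)x^6+a\bar bx^4+ax^2$. So $b\bar b=1=a_1\bar b$, whence $a=b=1$. This is (d).
\item $t_1=5$. Rotate so that $U=x^2+cx+1$ with $c\in\F_q$. From $UZ=x^5+\bar a_1x^2+\bar b_1$ we get $Z=x^3+cx^2+z_1x+z_0$ with $z_1=c^2+1=cz_0$. Thus $z_0z_1\ne0$. The coefficient of $x^2$ in \eqref{identity} gives $\gamma''z_0z_1=(z_1+cz_0)^2=0$, a contradiction.
\end{itemize}

\subsection{Case $n=1$, $s$ odd and $t$ even}

We start with a remark valid whenever $n=1$ and $d$ is odd. Then $B$ is squarefree, so $0$ and $\infty$ are neither ramified points nor branch points. Let $T$ be the image of a heavy point. Since $g(\zeta x)=\zeta g(x)$ for $\zeta^d=1$, there are $d$ fibres with the same ramification as the one over $T$. As $\delta_p\ge2e_p/3$ at ramified points, the Riemann--Hurwitz formula gives
\begin{equation}\label{dsmall}
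d(N+3)\le6(N-1),\qquad\text{hence}\qquad d\le5,\quad N\ge t-9.
\end{equation}

Now let $s$ be odd and $t$ even. Put $\ell=\gcd(t,s-1)$, $t=\ell\tau$, $s-1=\ell\sigma$, and $w=x^\ell$. Let $M$ be the largest power of $2$ dividing $\ell$. Then $d\mid\tau$ and
$$F_T=xO(w)+E(w),\qquad O=w^\tau+aTw^\sigma+\bar b,\qquad E=bTw^\tau+\bar aw^{\tau-\sigma}+T,$$
$$W=\Delta(w)=bw^{2\tau}+(1+a\bar a+b\bar b)w^\tau+\bar b.$$
The ramified points over $T$ lie in the sets $\Gamma_c$ with $O(c)=E(c)=0$. Such a $c$ is a root of $\Delta$. It is determined by $c^\tau$, because $O(c)=0$ and $\gcd(\sigma,\tau)=1$. So there are at most two values of $c$.

As $O$ is squarefree, Lemma \ref{lem:series}(1) applies with $u=x$. From $W\equiv(w+c)(J'R+JR')$ modulo $(w+c)^2$, we see that $\psi$ is constant exactly when $c$ is a multiple root of $\Delta$. Each $\Gamma_c$ contributes at most $\ell+1$ to $\rho(T)$, and exactly $\ell$ if $\psi$ is constant.

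\medskip\noindent{\bf Suppose $t=2s$.} Then $d=s\ge3$, $\ell=2$, and $N\in\{s+1,2s+1\}$. By \eqref{dsmall}, $s=3$ and $N=7$. There are at most two ramified points over $T$, of index at most $3$. Since one of them has $\lambda\ge5$, there are two of index $3$. Write
$$x^7+bTx^6+\bar ax^4+aTx^3+\bar bx+T=(x^2+\pi\theta x+\theta^2)^3(x+\gamma\theta),\qquad\pi\theta\ne0.$$
The coefficients of $x^5$ and $x^2$ give $1+\pi^2+\gamma\pi=0=\pi+\gamma(1+\pi^2)$. So $\gamma=1$ and $\pi^2+\pi+1=0$. With $\varepsilon=\pi^2$, the right side is $x^7+\varepsilon(\theta x^6+\theta^3x^4+\theta^4x^3+\theta^6x)+\theta^7$. Hence $a\bar a=\varepsilon^2$ and $b=a^2/\varepsilon$. In particular $\varepsilon\in\F_q$ and $3\nmid q+1$. A rotation makes $a\in\F_q$, and we obtain (b).

\medskip\noindent{\bf Suppose $\tau\in\{2,4\}$.} This includes $t=2s-2$. Here $d=1$, $N\ge t-1$, and $\Delta$ is a square. As $\rho(T)>t/2$, we must have $\tau=2$ and two values of $c$. So $E=bTO$, that is, $b\bar b=1$ and $abT^2=\bar a$. Then $\theta=bT\in\mu_{q+1}$, $F_T=(x+\theta)O(w)$, and $B=bO(w)+a(x+\theta)w$. Hence
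$$\frac1{g+T}=\frac b{x+\theta}+\frac{aw}{O(w)}.$$
Since $B(\theta)\ne0$, we have $O(\theta^\ell)\ne0$ and $N=2\ell+1$. By Lemma \ref{lem:series}(3), the $2\ell/M$ ramified points over $T$ are elementary. So $4\ell/M\ge\ell+2$, and $M=2$.

Now $\iota(p)=T^{-1}b^2p^2/(p+\theta)^4$, so distinct linked points satisfy $pp'=\theta^2$. Thus $\lambda\le4$ and $\ell=2$. The two ramified points are linked, which gives $\theta^4=\bar b$. Rotate so that $b=1$. Then $\theta=T=1$ and $a=\bar a$, which is (c).

\medskip
For the remaining values of $\tau$ we assume $t>128$ and seek a contradiction. If $\tau\ge5$, then $\rho(T)\le2t/5+2<(t-6)/2\le(N+3)/2$, which is impossible.

\medskip\noindent{\bf Suppose $\tau=1$.} Then $s=1$, $N\ge t-1$, there is one value of $c$, and $F_T=(w+c)J(x)$.

If $\psi$ is not constant, Lemmas \ref{lem:elem} and \ref{lem:series} give $\lambda\le\max(8,t/2)$ at the points of index $M$. The other ramified points over $T$ are isolated.

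If $\psi$ is constant, then $1/(g+T)=\xi(x)+\gamma/(w+c)$ with $\deg\xi=1$, and all points of $\Gamma_c$ have index $M$. For $M\ge4$, the elementary ones have $\lambda\le t/2$. At most one point is not elementary, and such a point is isolated. For $M=2$, the pole of $\xi$ has $\delta=2$ if it lies in $\Gamma_c$, and the other points have $\delta=4$. As $x\xi'(x)$ is nonconstant of degree at most $2$, we get $\lambda\le4$.

So in every case the heavy point is isolated, and Lemma \ref{lem:heavy}(3) gives $t-1\le N\le M+1$. Hence $t=M$, a DZ type.

\medskip\noindent{\bf Suppose $\tau=3$.} Then $d\mid3$ and $N\ge3\ell-5$, so there must be two values of $c$. Their cubes differ, so $\Delta$ is squarefree. The points of index $M$ have $\lambda\le\max(16,\ell)$ and are not heavy. An isolated point is not heavy either, because $M+1<N$. Hence there are two points over $T$ with the same index $e=M\pm1$, and $4e\ge N+3$. This forces $\ell=M\ge64$, so the fibre has no other ramified point.

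We claim that $\nu\ne1$. For $d=1$ this is Lemma \ref{lem:gcd}. For $d=3$, the six roots of $W$ are the multiples of our two points by the cube roots of unity. They all have index $e$, so all or none of them are common roots of $B$ and $B^*$. This proves the claim.

Thus $N\in\{3M+1,3M-1,3M-5\}$ is odd and $|N-3e|\in\{2,4,8\}$, so $\gcd(e,N)=1$. Lemma \ref{lem:two} gives $M-7\le N-2e\le9$, a contradiction.

\subsection{Case $n=1$, $t$ odd}

Assume $t>128$. By \eqref{dsmall}, a heavy point has $\lambda\ge(t-6)/2>61$. For $T\in\K^*$ write
$$F_T=x^{t+1}+bTx^t+\bar ax^{t+1-s}+aTx^s+\bar bx+T=E+xO,\qquad E,O\in\K[x^2],$$
and let $H=\gcd(E,O)$. Then $H$ is a square dividing $W$, and $F_T/H$ is squarefree. So the ramified points over $T$ are roots of $H$, and $e_p\le\ord_pF_T\le\ord_pH+1$. The last inequality is strict unless $\ord_pE=\ord_pO$. In particular $\rho(T)\le\frac32\deg H$.

Put $L=t+1$ if $s$ is odd, and $L=t-1$ if $s$ is even. One of $E,O$ is a constant multiple of $x^L+c_T$, where $T\mapsto c_T$ is injective. Moreover,
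$$W=\begin{cases}\bar b+\bar ax^{t-s}+ax^{t+s}+bx^{2t}&\text{if $s$ is odd},\\ \bar b+a\bar bx^s+\bar abx^{2t-s}+bx^{2t}&\text{if $s$ is even}.\end{cases}$$
In both cases $W=\gamma_0+\gamma_1X_1+\gamma_2X_2+\gamma_3X_1X_2$ with all $\gamma_k\ne0$. Here $X_k=x^{h_k}$, the $h_k$ are even, and $h_1+h_2=2t$.

\medskip\noindent{\bf Suppose $\gamma_0\gamma_3\ne\gamma_1\gamma_2$.} In the algebra $\K[x^2]/(H)$ the element $\gamma_2+\gamma_3X_1$ is a unit and $X_2=(\gamma_0+\gamma_1X_1)/(\gamma_2+\gamma_3X_1)$. Also $X_1X_2=c_T^2x^{\pm2}$. So $X_1$ generates this algebra.

The pairs $(k_1,k_2)$ with $L\mid k_1h_1+k_2h_2$ form a lattice of index at most $L/2$. By Minkowski's theorem it has a nonzero element with $|k_1|+|k_2|\le\sqrt L$. Then $X_1^{k_1}X_2^{k_2}$ is a constant in the algebra. This is a nontrivial equation for $X_1$ of degree at most $\sqrt L$. Hence $\deg H\le2\sqrt L$ and $\rho(T)\le3\sqrt{t+1}<(t-6)/2$ for all $T$, so there is no heavy point.

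\medskip\noindent{\bf Suppose $\gamma_0\gamma_3=\gamma_1\gamma_2$.} Then $W=bW_1W_2$ with $W_k=x^{h_k}+c_k$. Put $\ell_k=\gcd(L,h_k)$, and number the factors so that $\ell_1\ge\ell_2$. We have $\gcd(\ell_1,\ell_2)=2$, so $\ell_1\ell_2\le2L$. Each $\gcd(x^L+c_T,W_k)$ is $1$ or a binomial $x^{\ell_k}+c$, and $H$ divides their product.

Modulo $\ell_k$, the exponents of $F_T$ lie in $\{-1,0,1\}$ if $s$ is odd, and in $\{0,1,2\}$ if $s$ is even. So, up to a common power of $x$, both $F_T$ and $B$ are polynomials of degree at most $2$ in $x$ over $\K[x^{\ell_k}]$. Divide $F_T$ by the highest power of $x^{\ell_k}+c$ that divides its three coefficients. This shows that $\ord_pF_T$ is odd for at most two roots $p$ of $x^{\ell_k}+c$. Therefore
$$\rho(T)\le\ell_1+\ell_2+4.$$
If $\ell_1\le L/3$, this is at most $L/3+10<(t-6)/2$. Hence $\ell_1\in\{L/2,L\}$ and $\ell_2\in\{2,4\}$. So distinct roots of $W_2$ have distinct $L$-th powers, and each fibre contains at most one ramified root of $W_2$. If $h_2>2$, then $h_1<2L$, so $h_1\in\{L/2,L,3L/2\}$ and $h_2\ge63$. Three possibilities remain.

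\begin{enumerate}
\item $h_2>2$ and $h_2\equiv2\pmod4$. Then $4\mid h_1$, so $4\mid L$. The polynomial $W_2$ has more than $30$ roots. At most three of them have the same $L$-th power as a root of $W_1$. At most ten are roots of $B$, since those are also roots of $B^*$. Any other root $p$ has $\delta_p=2$ and is the only ramified point of its fibre. If $e_p=3$, then $\ord_pE=\ord_pO=2$, which is impossible as $4\mid L$. So $p$ is isolated of index $2$, a contradiction.

\item $4\mid h_2$. Then $h_1\equiv\ell_1\equiv2\pmod4$ and $8\nmid L$. Over any $T$ there is at most one ramified root $p_0$ of $W_2$, and $e_{p_0}\le5$. The other ramified points over $T$ are roots of a single binomial $x^{\ell_1}+c$. They have $\ord_pW=2$, hence $B(p)\ne0$, $\delta_p=2$, and $e_p\le3$. At most two have index $3$.

Among those of index $2$, at most eight share a value of $\iota$. Indeed, if there are at least three of them, then $x^{\ell_1}+c$ divides the three coefficients of $F_T$, and Lemma \ref{lem:series}(2) applies with $\kappa=2$. So $\lambda(p)\le16+5$ for $p\ne p_0$.

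A point of index $2$ linked to $p_0$ defines a subgroup of index $2$ in $I$ that is intransitive on $S_{p_0}$. There are at most three such subgroups, and points with the same subgroup are linked to each other. So $\lambda(p_0)\le5+6+3\cdot16=59$. There is no heavy point, a contradiction.

\item $h_2=2$. Then $L/2$ divides $2t-2$, so $L=t-1$, $s=2$, and $a\bar a=1$. Let $w=x^L$, let $M$ be the largest power of $2$ dividing $L$, and take $T$ with $abT^2=\bar b$. Then $F_T=(w+aT)(x^2+bTx+\bar a)$ and
$$\frac1{g+T}=\xi(x)+\frac a{w+aT},\qquad\xi(x)=\frac{bx}{x^2+bTx+\bar a}.$$
The ramified points of $g$ are the roots of $x^L=aT$, all of index $M$, and $p=\sqrt{\bar a}\in\mu_{q+1}$.

Suppose $p^L\ne aT$. Then $p$ is isolated with $\delta_p=2$. By Lemma \ref{lem:heavy}, $e_p=3$ and $S_p$ is a block. The corresponding cubic $g_2$ has a second ramified point, whose index divides $M$ and so equals $2$. Its monodromy group is thus the full symmetric group. The pairs inside the translates of $S_p$ then form one colour, fixed by $\varphi$. This is a contradiction.

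Suppose $p^L=aT$. Equation \eqref{slope} still holds and reads $M(v_0-2)=v_0+v(\omega\omega'+p^2)$. So $v_0>2$, hence $v(\omega\omega'+p^2)=2$ and $v_0=(2M+2)/(M-1)$. Thus $p$ is elementary, and exactly one component of $\Cg$ passes through $(p,p)$. It is fixed by $\Phi$, again a contradiction.
\end{enumerate}

\subsection{Case $n=0$}

Here $d=1$. If $t=2$, then $N=2$ and there is only one colour. So $t\ge3$.

\medskip\noindent{\bf Suppose $b\bar b\ne1$.} By reversal assume $s<t-s$. The trinomial
$$B_1=\frac{B+bB^*}{1+b\bar b}=1+\frac{ax^s+\bar abx^{t-s}}{1+b\bar b}$$
satisfies $x^sB_1^*/B_1=(g+\bar b)/(bg+1)$. This function is exceptional, of type $(s,s,t-s)$. A root of $B_1$ in $\mu_{q+1}$ would be a root of $B_1^*$, and hence of $B$. If $B_1^*/B_1$ is constant, then $(s,t)=(1,3)$, a DZ type. Otherwise $s=1$ by Section \ref{sub:n2}, and $t-1$ is not a power of $2$ because $(0,1,t)$ is not a DZ type. The case $n=1$ then gives $t-1<128$. Also $|t-2s|=t-2\ne1$.

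\medskip
From now on $b\bar b=1$, and by reversal we take $s$ odd. We have $F_{\bar b}=\bar ax^{t-s}+a\bar bx^s$. The points $0$ and $\infty$ lie over $\bar b$, with index $e=\min(s,t-s)$.

\medskip\noindent{\bf Suppose $t$ even.} Then $e$ is odd and
$$F_T=(1+bT)(x^t+\bar b)+\bar ax^{t-s}+aTx^s,\qquad xW=b(x^t+\bar b)F_{\bar b}.$$
Note that $\gcd(t,t-2s)=2$ and that exactly one of $t$ and $t-2s$ is divisible by $4$. Let $p^t=\bar b$. Then $B(p)\ne0$ and $T=g(p)=(\bar a/a)p^{t-2s}$. If $T\ne\bar b$, then $p$ is the only common root of the even and odd parts of $F_T$. One part vanishes there to order $2$ and the other to order at least $4$. So $p$ is isolated of index $2$, which is impossible.

Hence $g(p)=\bar b$ for every such $p$. So $p$ is unique, $t$ is a power of $2$, and $t-2s\equiv2\pmod4$. Now $e_p=2$ and $\delta_p=t+2$, while every other point over $\bar b$ has odd index, or has index $2$ and different exponent $2$. Again $p$ is isolated, a contradiction.

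\medskip\noindent{\bf Suppose $t$ odd.} We assume that $t>128$, or that $|t-2s|=1$ and $t\ge5$, and seek a contradiction. The degree $N=t-\nu$ is odd. In the second situation $\nu=0$, because $F_{\bar b}$ has only one nonzero root. The only ramified points over $\bar b$ are $0$ and $\infty$, if any.

Put $\ell=t-s$, $w=x^\ell$, and $u=x^s$, and let $M$ be the largest power of $2$ dividing $\ell$. Then
$$xW=u\,(\bar abw^2+a\bar aw+a\bar b).$$
So the ramified points other than $0,\infty$ lie in the two sets $\Gamma_c$, where $c$ is a root of this quadratic. For $T=\bar ac+\bar b$,
$$F_T=\bar a(w+c)(bcu+1),\qquad B\equiv(bc+a)u+1\pmod{w+c}.$$
Lemma \ref{lem:series} applies with $\kappa=1$ and $\psi$ not constant. The points of $\Gamma_c$ of index $M$ have $\lambda\le\ell$ and $\lambda\le\max(8,\ell/2)$. They are not heavy in either situation.

The other ramified points of $\Gamma_c$ are isolated. A heavy one would have index $N\le M+1$. This is impossible in the second situation, where $\ell\le(t+1)/2$. In the first it gives $\ell=M$, and $s=1$ or $(s,\nu)=(3,2)$. The former is a DZ type. In the latter both nonzero roots of $W$ are roots of $B$, so they have index $M-1<N$.

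Hence $0$ or $\infty$ is heavy, and $4e\ge N+3$. By Lemma \ref{lem:two} every ramified point is heavy, so all points of the two sets $\Gamma_c$ are unramified. This requires $\ell=M=2$ and $\nu=2$. Then $e\le2$ and $t\le7$, which fits neither situation. Proposition \ref{prop:main} is proved.

\section{The proof of the theorems}\label{sec:proof}

We first decide which of the polynomials in Proposition \ref{prop:main} give exceptional functions. In each case $B$ is coprime to $B^*$, so it has no root in $\mu_{q+1}$.

\begin{proposition}\label{prop:four}
For $B$ as in Proposition \ref{prop:main}, the function $g=xB^*/B$ is exceptional if and only if, respectively,
$$\text{(a) }\Tr\Big(\frac1{1+c}\Big)=1,\qquad\text{(b) }4\mid m,\qquad\text{(c) }a=1\text{ and }2\mid m,\qquad\text{(d) }3\nmid m.$$
\end{proposition}

\begin{proof}
Put $S=x+y$ and $P=1+xy$. The curve $\Cg$ is defined by
$$F=\big(xB^*(x)B(y)+yB^*(y)B(x)\big)/(x+y).$$
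In (a), (c), and (d) all ramified points have index $2$, and some fibre has exactly one unramified point. So all valencies are even, and every factor of $F$ of bidegree $(2,2)$ is irreducible. The map $\Phi$ acts on a factor by raising its coefficients to the $q$-th power and inverting $x$ and $y$.

(a) With $Y=S^2+(1+c^2)xy$ and $Z=cP^2+(1+c^2)xy$, we have
$$F=Y^2+(1+c^2)YZ+Z^2.$$
The components are $Y+\theta Z=0$, where $\theta^2+(1+c^2)\theta+1=0$, and $\Phi$ acts by $\theta\mapsto\theta^q$. It swaps them exactly when $\Tr(1/(1+c)^4)=1$.

(b) We have $g+1=(x+1)(x^2+\varepsilon^2x+1)^3/B$ and $g(\varepsilon x)=\varepsilon g(x)$. By the Riemann--Hurwitz formula, $g$ has exactly three branch points, each with inertia of order $3$, and its Galois closure has genus one. An element of $G$ that is not a translation has a fixed point, and so has order $3$. The translations form an abelian normal subgroup of a transitive group of degree $7$, so their number is $1$ or $7$. Thus $|G|$ is odd and $G$ is not $2$-transitive.

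The fibre over $1$ now shows that there are exactly two components. One passes through $(1,\zeta)$ and the other through $(1,\zeta^{-1})$, where $\zeta^{\pm1}$ are the roots of $x^2+\varepsilon^2x+1$. These roots have order $5$. So $\Phi$ swaps the components exactly when $q\equiv1\pmod5$, that is, $4\mid m$.

(c) Here $F=S^4+aSP^3+P^4+a^2x^2y^2$. Each colour contains a pair that is swapped by an inertia group, so each component is symmetric in $x$ and $y$. The fibres of $(x,y)\mapsto(X,Y)=(S/P,1/P^2)$ are the unordered pairs, so distinct components have distinct images. The image of $\Cg$ is
$$a^2(Y^2+Y)=X^4+aX+1.$$
This curve is reducible only if $a^{-2}X^4+a^{-1}X=h^2+h$ for a polynomial $h$, that is, only if $a=1$. For $a=1$ the components of $\Cg$ are $S^2+SP+1+\theta P^2=0$, where $\theta^2+\theta+1=0$, and $\Phi$ acts by $\theta\mapsto\theta^q+1$. It swaps them exactly when $m$ is even.

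(d) We have
\begin{align*}
F&=S^6+S^2(P^4+P^2xy+x^2y^2)+P^6+P^4xy+x^3y^3\\
&=\prod_{\theta^3+\theta+1=0}\big(S^2+\theta P^2+\theta^4xy\big).
\end{align*}
The map $\Phi$ acts by $\theta\mapsto\theta^q$, and it fixes no factor exactly when $3\nmid m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
If $B^*/B$ is constant, the criterion recalled in the Introduction gives condition 1. For a DZ type, Theorem \ref{thDZ} gives condition 2. In every other case, if $f$ were a PP, then $g$ would be exceptional by Theorem \ref{thExc}, since $N\le|n|+t$. After a reversal if $n<0$, this contradicts Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Put $i_0=\min(0,i)$ and $j_0=\max(0,j)$. Up to a constant factor, $f_{\alpha,\beta}$ has the form \eqref{general}, with $B$ proportional to $x^{-i_0}(1+\alpha x^i+\beta x^j)$ and $r\equiv1+i_0(q-1)\pmod{q^2-1}$. So $\gcd(r,q-1)=1$, $t=j_0-i_0$, and we may take $n=1-i_0-j_0$. Then $\gcd(n,s,t)=1$, because $\gcd(s,t)=\gcd(i,j)$ divides $n-1$. Also $|n|+t=\max(|2i-1|,|2j-1|)$.

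If $B^*/B$ is constant we get condition 1. For the three pairs in condition 2 we apply Theorem \ref{thDZ} to $x^{q^2-q+1}A(x^{q-1})$.

In the remaining cases, Theorem \ref{thExc} shows that $f_{\alpha,\beta}$ is a PP if and only if $B$ has no root in $\mu_{q+1}$ and $g$ is exceptional. The ``if'' part holds for every $q$. By Proposition \ref{prop:main} this requires $|n|\le1$, so $(i,j)$ is $(-s,s)$, $(-s,s+1)$, or $(-s,s+2)$ with $s\ge1$. The types are $(1,s,2s)$, $(0,s,2s+1)$, and, after reversal, $(1,s+2,2s+2)$. Proposition \ref{prop:main} excludes the second type and reduces the other two to (a)--(d).

A rotation replaces $(\alpha,\beta)$ by $(\zeta^i\alpha,\zeta^j\beta)$ and preserves each of conditions 3--6. It remains to translate Proposition \ref{prop:four}.
\begin{itemize}
\item In (a), $(i,j)=(-2,2)$, $\alpha=1/(c+c^3)$, and $\beta=c^2\alpha$. Then $\beta(\alpha^2+\beta^2)=\alpha$ and $\alpha\beta=1/(1+c)^4$. Conversely, given the equation in 3, rotate so that $\beta\in\F_q$. Then $\alpha\in\F_q$, and $c=\sqrt{\beta/\alpha}$ satisfies $\alpha(c+c^3)=1$. This gives condition 3.
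\item In (b), $(i,j)=(-3,3)$ and $(\alpha,\beta)=(\varepsilon^2,1)$. As $3\nmid q+1$, its rotations are the pairs with $\alpha^{q+1}=\varepsilon$ and $\alpha^{q+2}\beta=1$. This gives condition 4.
\item In (c) with $a=1$ and in (d), undoing the reversal gives $\alpha=\beta=1$, with $(i,j)=(-1,3)$ and $(-2,4)$ respectively. Their rotations give conditions 5 and 6.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bab} L. Babai, On the order of uniprimitive permutation groups, Ann. of Math. {\bf 113}, (1981) 553--568.

\bibitem{Bar} D. Bartoli, On a conjecture about a class of permutation trinomials, Finite Fields Appl. {\bf 52}, (2018) 30--50.

\bibitem{Coh} S.D. Cohen, The distribution of polynomials over finite fields, Acta Arith. {\bf 17}, (1970) 255--271.

\bibitem{DZlow} Z. Ding, M.E. Zieve, Low-degree permutation rational functions over finite fields, Acta Arith. {\bf 202}, (2022) 253--280.

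\bibitem{DZ} Z. Ding, M.E. Zieve, Determination of a class of permutation quadrinomials, Proc. London Math. Soc. {\bf 127}, (2023) 221--260; arXiv:2203.04216.

\bibitem{GMS} R.M. Guralnick, P. M\"uller, J. Saxl, The rational function analogue of a question of Schur and exceptionality of permutation representations, Mem. Amer. Math. Soc. {\bf 162}, (2003).

\bibitem{GTZ} R.M. Guralnick, T.J. Tucker, M.E. Zieve, Exceptional covers and bijections on rational points, Int. Math. Res. Not. (2007), rnm004.

\bibitem{Hou15} X. Hou, Determination of a type of permutation trinomials over finite fields, II, Finite Fields Appl. {\bf 35}, (2015) 16--35.

\bibitem{Hou19} X. Hou, On a class of permutation trinomials in characteristic 2, Cryptogr. Commun. {\bf 11}, (2019) 1199--1210.

\bibitem{HPL} X. Hou, V. Pallozzi Lavorante, New results on permutation binomials of finite fields, arXiv:2111.06533.

\bibitem{LQLF} K. Li, L. Qu, C. Li, S. Fu, New permutation trinomials constructed from fractional polynomials, Acta Arith. {\bf 183}, (2018) 101--116.

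\bibitem{LH} N. Li, T. Helleseth, Several classes of permutation trinomials from Niho exponents, Cryptogr. Commun. {\bf 9}, (2017) 693--705.

\bibitem{PL} Y.H. Park, J.B. Lee, Permutation polynomials and group permutation polynomials, Bull. Austral. Math. Soc. {\bf 63}, (2001) 67--74.

\bibitem{TF5} Z. Tang, X. Fan, Shifted dihedral isogeny quotients and the classification of exceptional rational functions of degree five, arXiv:2607.05075.

\bibitem{TFbin} Z. Tang, X. Fan, A complete classification of permutation binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields, arXiv:2611.14162.

\bibitem{TZLH} Z. Tu, X. Zeng, C. Li, T. Helleseth, A class of new permutation trinomials, Finite Fields Appl. {\bf 50}, (2018) 178--195.

\bibitem{Z09} M.E. Zieve, On some permutation polynomials over $\F_q$ of the form $x^rh(x^{(q-1)/d})$, Proc. Amer. Math. Soc. {\bf 137}, (2009) 2209--2216.

\bibitem{Z13} M.E. Zieve, Permutation polynomials on $\F_q$ induced from R\'edei function bijections on subgroups of $\F_q^*$, arXiv:1310.0776.

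\end{thebibliography}
\end{document}
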